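\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\SHXo}{\mathcal{SH}_m(X,\omega)}
\newcommand{\EcXo}{\mathcal{E}(X,\omega,m)}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Mixed Hessian inequalities and uniqueness]
{Short proofs of the mixed Hessian inequality and of uniqueness in $\EcXo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dinew--Lu inequality for mixed Hessian measures on compact
K\"ahler manifolds. It uses one smooth Hessian equation, the classical maximum principle
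and the Cauchy--Schwarz inequality. We also prove uniqueness in the class $\EcXo$
directly, without the mixed inequality and without solving any equation. Both arguments
cover the complex Monge--Amp\`ere case.
\end{abstract}

\maketitle

\section{Introduction}

Complex Hessian equations form a scale which begins with the Poisson equation and ends
with the Monge--Amp\`ere equation of the Calabi conjecture \cite{Y78}. On a compact
K\"ahler manifold $(X,\omega)$ they were solved for smooth data by Dinew and
Ko{\l}odziej \cite{DK17}, and their potential theory was built in \cite{Lu13,LN15}.
Many arguments with smooth solutions rest on G{\aa}rding's inequality \cite{Ga59}, so one
needs its counterpart for weak solutions. This does not follow by regularization alone,
because the geometric mean of measures can jump up in a weak limit.

For the Monge--Amp\`ere operator the counterpart is due to Ko{\l}odziej \cite{Kol03} and,
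for singular measures, to Dinew \cite{Di09a}. Guedj, Lu and Zeriahi \cite{GLZ19} gave
another proof, by comparing several notions of subsolution and extending Ko{\l}odziej's
subsolution theorem. The Hessian case was settled by Dinew and Lu \cite{DL15}, whose
scheme was recently carried over to Hermitian manifolds by Sun \cite{Sun25}. That scheme
is a chain of approximations by solutions of degenerate equations. It requires an
existence theorem for singular right-hand sides, a criterion for convergence in capacity,
and uniqueness and domination principles to identify the limits.

In this note we prove the inequality without any of these tools.

\begin{theorem}\label{thm: mixed}
Let $u_1,\dots,u_m$ be $\omega$-$m$-subharmonic functions, for instance elements of
$\EcXo$. Let $\mu$ be a positive Radon measure and let $f_1,\dots,f_m\in L^1(\mu)$ be
non-negative. If $H_m(u_i)\geq f_i\mu$ for $i=1,\dots,m$, then
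$$
\omega_{u_1}\wedge\cdots\wedge\omega_{u_m}\wedge\omega^{n-m}\geq (f_1\cdots f_m)^{1/m}\mu .
$$
\end{theorem}

This contains \cite[Theorem 1]{DL15}. Products of unbounded functions are taken in the
non-$m$-polar sense, which is why no condition on $\mu$ appears (compare \cite{LN22}).

The idea is to correct a regularization before applying G{\aa}rding's inequality to it.
Suppose that $H_m(v)=gH_m(\f)$, let $v^j,\f^j$ be smooth approximants of $v,\f$, and let
$h$ be a smooth function close to $g$. We solve the smooth equation
$$
H_m(w^j)=e^{\beta(w^j-v^j)}\,h\,H_m(\f^j).
$$
The maximum principle gives $|w^j-v^j|\leq C/\beta$, and an integration by parts shows
that the exponential factor is close to $1$ in mean. These two estimates suffice, and we
never take a limit of the functions $w^j$. The large parameter $\beta$ is Berman's device
\cite{Be19}, and equations of this shape, with non-smooth data, are already used in
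\cite{DL15}. The new point is the energy estimate of Proposition~\ref{prop: correction},
which allows one to stay with smooth data.

The same Cauchy--Schwarz inequality yields the second theorem of \cite{DL15}.

\begin{theorem}\label{thm: uniqueness}
If $u,v\in\EcXo$ and $H_m(u)=H_m(v)$, then $u-v$ is constant.
\end{theorem}

The proofs in \cite{Di09b} (for $m=n$) and \cite{DL15} use mass concentration together with
Theorem~\ref{thm: mixed} and the solution of degenerate equations. Lu and Nguyen
\cite{LN22} found a proof through envelopes. Ours returns to the method of Calabi, in the
form given to it by B{\l}ocki \cite{Bl03} and Guedj--Zeriahi \cite{GZ07}. We test the
equation against $\tanh(u-v)$ and truncate at two different levels, so that no finiteness
of energy is needed. The closest earlier work is that of Do and Vu \cite{DV22}, who obtain
a quantitative uniqueness theorem for $m=n$ from estimates in low energy classes.

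Section~\ref{sec: prelim} lists the results that we quote.
Theorems~\ref{thm: mixed} and~\ref{thm: uniqueness} are proved in
Sections~\ref{sec: ineq} and~\ref{sec: uniq}, which are independent of each other.
Section~\ref{sec: example} shows why the regularizations have to be corrected.

\section{Preliminaries}\label{sec: prelim}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, scaled
so that $\int_X\omega^n=1$, and $1\leq m\leq n$. We write $\omega_u=\omega+dd^cu$ and
$$
H_m(u_1,\dots,u_m)=\omega_{u_1}\wedge\cdots\wedge\omega_{u_m}\wedge\omega^{n-m},
\qquad H_m(u)=H_m(u,\dots,u).
$$

\subsection{Smooth $\omega$-$m$-subharmonic functions}
A real $(1,1)$-form $\alpha$ is $m$-positive if $\alpha^k\wedge\omega^{n-k}\geq0$ for
$k=1,\dots,m$. A smooth function $u$ is $\omega$-$m$-subharmonic ($\omega$-$m$-sh) if
$\omega_u$ is $m$-positive. Every smooth function is a positive multiple of such a
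function. We use two facts from the smooth theory.

\begin{lem}[G{\aa}rding \cite{Ga59}]\label{lem: Garding}
If $\alpha_1,\dots,\alpha_m$ are $m$-positive and
$\alpha_i^m\wedge\omega^{n-m}=a_i\omega^n$, then
$\alpha_1\wedge\cdots\wedge\alpha_m\wedge\omega^{n-m}\geq(a_1\cdots a_m)^{1/m}\omega^n$.
\end{lem}

\begin{thm}\label{thm: smooth}
For $F\in C^\infty(X)$ and $\beta>0$ there is a smooth $\omega$-$m$-sh function $w$ such
that $H_m(w)=e^{\beta w+F}\omega^n$.
\end{thm}

For $m=n$ this is the Aubin--Yau theorem \cite{Au78,Y78}. For the Hessian operator it is
the exponential variant of the theorem of \cite{DK17}; see \cite[Section 3]{KN16}. It is
stated there for $\beta=1$, and the general case follows on replacing $\omega$ by
$\beta\omega$.

\subsection{General $\omega$-$m$-subharmonic functions}
The class $\SHXo$ consists of the integrable upper semicontinuous functions $u$ such that
$\omega_u\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-1}\wedge\omega^{n-m}\geq 0$ for all smooth
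$m$-positive forms $\alpha_i$, and which are minimal among the functions with these
properties that equal $u$ almost everywhere. It is convex and stable under maxima.

By a \emph{mixed current} we mean a convex combination of currents
$\omega_{p_1}\wedge\cdots\wedge\omega_{p_{m-1}}\wedge\omega^{n-m}$ with $p_i\in\SHXo$
bounded. We need only the basic Bedford--Taylor calculus, for which see
\cite[Section 3]{Lu13}, \cite{LN15} and the summary in \cite[Section 2]{LN22}. In the
following list all functions are bounded and $\omega$-$m$-sh, and $T$ is a mixed current.
\begin{enumerate}[(P1)]
\item Each $u$ has a \emph{regularization}, that is, a sequence $(u^j)$ of smooth
$\omega$-$m$-sh functions decreasing to $u$ at every point.
\item The current $T$ is closed and positive, and $\omega_u\wedge T$ is a probability
measure. Products are symmetric and multilinear. If $u_i^j$ decreases to $u_i$ for
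$i=0,\dots,m$, then $u_0^jH_m(u_1^j,\dots,u_m^j)\to u_0H_m(u_1,\dots,u_m)$ weakly.
\item $\int_Xu\,dd^cv\wedge T=\int_Xv\,dd^cu\wedge T$.
\item $\omega_{\max(u,v)}\wedge T=\omega_u\wedge T$ on the set $\{u>v\}$.
\item $\int_{\{u<v\}}H_m(v)\leq\int_{\{u<v\}}H_m(u)$.
\end{enumerate}
Property (P5) is used only for Theorem~\ref{thm: uniqueness}.

For arbitrary $u_1,\dots,u_m\in\SHXo$ put $u_i^{(k)}=\max(u_i,-k)$ and
$U_k=\bigcap_i\{u_i>-k\}$. By (P4) the measures
$\ind_{U_k}H_m(u_1^{(k)},\dots,u_m^{(k)})$ increase with $k$. Their limit is, by definition,
$H_m(u_1,\dots,u_m)$. It puts no mass on $\bigcup_i\{u_i=-\infty\}$, and
\begin{equation}\label{eq: trunc}
H_m(u_1,\dots,u_m)=H_m(u_1^{(k)},\dots,u_m^{(k)})\quad\text{on } U_k .
\end{equation}
The class $\EcXo$ consists of those $u$ for which $H_m(u)$ has mass $1$.

\subsection{The Dirichlet form of a mixed current}
Let $T$ be a mixed current. For $a,b$ in the vector space spanned by the bounded
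$\omega$-$m$-sh functions, a space which contains $C^\infty(X)$, set
$$
\langle a,b\rangle_T=-\int_Xa\,dd^cb\wedge T,\qquad \|a\|_T^2=\langle a,a\rangle_T .
$$
This form is symmetric by (P3), and equals $\int_Xda\wedge d^cb\wedge T$ when $a,b$ are
smooth. Hence it is positive semidefinite on smooth functions, and then on the whole space
by (P1) and (P2). In particular the Cauchy--Schwarz inequality holds.

Let $p,q\in\SHXo$ be bounded. As $\omega_p\wedge T$ and $\omega_q\wedge T$ are probability
measures,
\begin{equation}\label{eq: osc}
\|p-q\|_T^2=\int_X(p-q)(\omega_q-\omega_p)\wedge T\leq\osc_X(p-q).
\end{equation}
For the mixed current
$T(p,q)=\frac1m\sum_{k=0}^{m-1}\omega_p^k\wedge\omega_q^{m-1-k}\wedge\omega^{n-m}$ we have
\begin{equation}\label{eq: diff}
H_m(p)-H_m(q)=m\,dd^c(p-q)\wedge T(p,q).
\end{equation}

\section{The mixed Hessian inequality}\label{sec: ineq}

We first observe that the convergence of Hessian measures along a regularization is uniform
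on a large family of test functions. For $h=1$ this is a familiar energy estimate, see
\cite{BBGZ13}.

\begin{lem}\label{lem: test}
Let $(p^j)$ be a regularization of a bounded $\omega$-$m$-sh function $p$, and let
$h\in C^\infty(X)$. Suppose that each $\xi^j$ is the difference of two smooth
$\omega$-$m$-sh functions, and that $|\xi^j|\leq M$ for all $j$. Then
$$
\int_Xh\,\xi^j\,\big(H_m(p^j)-H_m(p)\big)\longrightarrow0 .
$$
\end{lem}

\begin{proof}
Put $T_j=T(p^j,p)$. By \eqref{eq: diff} the integral equals
$-m\langle h\xi^j,p^j-p\rangle_{T_j}$. By \eqref{eq: diff} again and monotone convergence,
$$
m\|p^j-p\|_{T_j}^2=\int_X(p^j-p)\big(H_m(p)-H_m(p^j)\big)\leq\int_X(p^j-p)H_m(p)
\longrightarrow0 .
$$
On the other hand, the Leibniz rule gives
$$
\|h\xi^j\|_{T_j}^2\leq2\sup_Xh^2\,\|\xi^j\|_{T_j}^2+2M^2\|h\|_{T_j}^2 .
$$
The right-hand side is bounded in $j$ by \eqref{eq: osc}, because $h$ is a multiple of an
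$\omega$-$m$-sh function. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Next we correct a given regularization so that its Hessian measure has almost a prescribed
density.

\begin{prop}\label{prop: correction}
Let $v,\f$ be bounded $\omega$-$m$-sh functions with regularizations $(v^j),(\f^j)$. Assume
that each $H_m(\f^j)$ is a strictly positive volume form and that, for some $A>1$,
\begin{equation}\label{eq: comparable}
A^{-1}H_m(\f^j)\leq H_m(v^j)\leq A\,H_m(\f^j)\quad\text{for all }j,
\end{equation}
so that in the limit $H_m(v)=gH_m(\f)$ with $A^{-1}\leq g\leq A$. Fix $\beta>0$ and a smooth
function $h:X\to[A^{-1},A]$. Then there are smooth $\omega$-$m$-sh functions $w^j$ such
that, with $\psi^j=\beta(w^j-v^j)$,
\begin{enumerate}[\rm(i)]
\item $H_m(w^j)=e^{\psi^j}h\,H_m(\f^j)$;
\item $|\psi^j|\leq2\log A$;
\item $\displaystyle\limsup_{j\to\infty}\int_X(\psi^j)^2H_m(\f^j)
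\leq2A^3\log A\int_X|g-h|\,H_m(\f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{thm: smooth} provides $w^j$ satisfying (i). At a maximum point of $\psi^j$ the
form $dd^c(v^j-w^j)$ is semipositive, so $H_m(w^j)\leq H_m(v^j)$ there by \eqref{eq: diff}.
With (i) and \eqref{eq: comparable} this gives $e^{\psi^j}\leq A^2$. In the same way
$e^{\psi^j}\geq A^{-2}$ at a minimum point. This proves (ii).

By \eqref{eq: diff},
$$
\int_X\psi^j\big(H_m(w^j)-H_m(v^j)\big)=-m\beta\,\|w^j-v^j\|^2_{T(w^j,v^j)}\leq0 .
$$
Since $t(e^t-1)\geq A^{-2}t^2$ for $t\geq-2\log A$, and $h\geq A^{-1}$, we obtain
\begin{align*}
A^{-3}\int_X(\psi^j)^2H_m(\f^j)
&\leq\int_X\psi^j\big(H_m(w^j)-hH_m(\f^j)\big)\\
&\leq\int_X\psi^j\big(H_m(v^j)-hH_m(\f^j)\big)\\
&=\int_X\psi^j\,(g-h)\,H_m(\f)+o(1).
\end{align*}
In the last line we applied Lemma~\ref{lem: test} with $\xi^j=w^j-v^j$ twice: to $p=v$ with
weight $1$, and to $p=\f$ with weight $h$. Now (iii) follows from (ii).
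\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: mixed}]
\textbf{Step 1.} Assume that the $u_i$ are bounded. Fix $0<\delta<1$ and put
$$
\f=\frac{u_1+\cdots+u_m}{m+1},\qquad v_i=(1-\delta)u_i+\delta\f .
$$
Choose regularizations $(u_i^j)$ and define $\f^j$, $v_i^j$ by the same formulas. Both
$\omega_{\f^j}$ and $\omega_{v_i^j}$ are convex combinations of
$\omega,\omega_{u_1^j},\dots,\omega_{u_m^j}$. The coefficients of the first are all
$1/(m+1)$, and those of the second lie in $[\delta/(m+1),1]$. Expanding the products, we
see that $H_m(\f^j)\geq(m+1)^{-m}\omega^n$ and that each $v_i^j$ satisfies
\eqref{eq: comparable} with $A=((m+1)/\delta)^m$. Write $H_m(v_i)=g_iH_m(\f)$ with
$A^{-1}\leq g_i\leq A$. We claim that
\begin{equation}\label{eq: claim}
H_m(v_1,\dots,v_m)\geq(g_1\cdots g_m)^{1/m}H_m(\f).
\end{equation}

It suffices to test this against a smooth $\omega$-$m$-sh function $\chi$ with
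$0\leq\chi\leq1$. Fix $\beta>0$ and smooth functions $h_i:X\to[A^{-1},A]$, and put
$G=(h_1\cdots h_m)^{1/m}\leq A$. Let $w_i^j$, $\psi_i^j$ be given by
Proposition~\ref{prop: correction}. By Lemma~\ref{lem: Garding}, (i) and $e^t\geq1-|t|$,
$$
H_m(w_1^j,\dots,w_m^j)\geq e^{\frac1m\sum_i\psi_i^j}\,G\,H_m(\f^j)
\geq\Big(G-\frac Am\sum_i|\psi_i^j|\Big)H_m(\f^j).
$$
Replace $w_i^j$ by $v_i^j$, one index at a time. By (P3) each replacement changes the
integral of $\chi$ by $\int_X(v_i^j-w_i^j)(\omega_\chi-\omega)\wedge T$ for some mixed
current $T$. By (ii) this is at most $4\beta^{-1}\log A$ in absolute value. Hence
$$
\int_X\chi H_m(v_1^j,\dots,v_m^j)\geq\int_X\chi GH_m(\f^j)
-\frac Am\sum_i\int_X|\psi_i^j|H_m(\f^j)-\frac{4m\log A}{\beta}.
$$
Let $j\to\infty$. Since $H_m(\f^j)$ is a probability measure, (P2) and (iii) give
$$
\int_X\chi H_m(v_1,\dots,v_m)\geq\int_X\chi GH_m(\f)
-C\sum_i\|g_i-h_i\|_{L^1(H_m(\f))}^{1/2}-\frac{4m\log A}{\beta},
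$$
where $C$ depends only on $A$. Letting $\beta\to\infty$, and then $h_i\to g_i$ in
$L^1(H_m(\f))$, we obtain \eqref{eq: claim}.

\medskip\noindent
\textbf{Step 2.} Still in the bounded case, we have
$$
g_iH_m(\f)=H_m(v_i)\geq(1-\delta)^mH_m(u_i)\geq(1-\delta)^mf_i\mu .
$$
Pass to densities with respect to $\mu+H_m(\f)$ and take the geometric mean over $i$.
Together with \eqref{eq: claim} this yields
$$
H_m(v_1,\dots,v_m)\geq(1-\delta)^m(f_1\cdots f_m)^{1/m}\mu .
$$
The left-hand side is a polynomial in $\delta$ whose value at $0$ is $H_m(u_1,\dots,u_m)$.
Letting $\delta\to0$ proves the theorem for bounded functions.

\medskip\noindent
\textbf{Step 3.} In general we truncate, as in \cite[Proposition 1.11]{BEGZ10}. By
\eqref{eq: trunc} we have $H_m(u_i^{(k)})\geq\ind_{U_k}f_i\mu$. The bounded case and
\eqref{eq: trunc} then give
$$
H_m(u_1,\dots,u_m)\geq\ind_{U_k}(f_1\cdots f_m)^{1/m}\mu .
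$$
The sets $U_k$ increase to the complement of $\bigcup_i\{u_i=-\infty\}$. Moreover $f_i=0$
$\mu$-almost everywhere on $\{u_i=-\infty\}$, because $H_m(u_i)$ does not charge this set.
It remains to let $k\to\infty$.
\end{proof}

\section{Uniqueness}\label{sec: uniq}

The proof rests on the following estimate, whose constant does not depend on the size of
$u$, $v$ or the potentials of $T$.

\begin{lem}\label{lem: CS}
Let $u,v,\chi$ be bounded $\omega$-$m$-sh functions, let $T$ be a mixed current, and put
$\theta=\tanh(u-v)$. Then $D:=\int_X\theta\,(\omega_v-\omega_u)\wedge T$ is non-negative, and
$$
\Big(\int_X\theta\,dd^c\chi\wedge T\Big)^2\leq D\,\osc_X\chi .
$$
\end{lem}

\begin{proof}
Take regularizations and put $\rho=u-v$, $\rho^j=u^j-v^j$ and $\theta^j=\tanh\rho^j$. Since
$0\leq\tanh'\leq1$, the chain rule gives
$$
\|\theta^j\|_T^2\leq\langle\theta^j,\rho^j\rangle_T\leq\|\rho^j\|_T^2 ,
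$$
and the last term is bounded by \eqref{eq: osc}. We also have
$\|u^j-u\|_T^2\leq\int_X(u^j-u)\,\omega_u\wedge T\to0$, and likewise for $v$. Thus
$\langle\theta^j,\rho^j-\rho\rangle_T\to0$. By dominated convergence
$\langle\theta^j,\rho\rangle_T\to D$, so $\langle\theta^j,\rho^j\rangle_T\to D$ and $D\geq0$.
Finally, by \eqref{eq: osc} with $q=0$,
$$
\langle\theta^j,\chi\rangle_T^2\leq\|\theta^j\|_T^2\,\|\chi\|_T^2
\leq\langle\theta^j,\rho^j\rangle_T\,\osc_X\chi ,
$$
and we let $j\to\infty$, using dominated convergence on the left.
\end{proof}

From now on $u,v\in\EcXo$. We may assume that $u,v\leq0$, and we write $u_k=\max(u,-k)$ and
$v_k=\max(v,-k)$. The probability measures $H_m(u_k)$ and $H_m(u)$ agree on $\{u>-k\}$.
Therefore $H_m(u_k)\to H_m(u)$ in total variation, and
\begin{equation}\label{eq: tail}
\int_{\{u\leq-s\}}H_m(u_k)=\int_{\{u\leq-s\}}H_m(u)\qquad(0<s\leq k).
\end{equation}
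The same holds for $v$. The next lemma is a variant of the argument by which the class
$\mathcal{E}$ is shown to be convex in \cite{GZ07}.

\begin{lem}\label{lem: tail}
There are numbers $\vep_l\to0$ such that, for all $k\geq l$ and all
$p_1,\dots,p_m\in\{0,u_k,v_k\}$,
$$
\int_{\{\min(u,v)\leq-l\}}H_m(p_1,\dots,p_m)\leq\vep_l .
$$
\end{lem}

\begin{proof}
Put $\phi=(u_k+v_k)/3\leq0$, so that $H_m(p_1,\dots,p_m)\leq3^mH_m(\phi)$. Where
$\min(u,v)\leq-l$ we have $\phi-\min(u_k,v_k)\geq-\min(u_k,v_k)/3\geq l/3$. Hence the domain
of integration is covered by $\{u_k<\phi-l/4\}$ and $\{v_k<\phi-l/4\}$. By (P5) and
\eqref{eq: tail},
$$
\int_{\{u_k<\phi-l/4\}}H_m(\phi)\leq\int_{\{u_k<\phi-l/4\}}H_m(u_k)
\leq\int_{\{u\leq-l/4\}}H_m(u).
$$
The last term is independent of $k$ and tends to $0$ as $l\to\infty$. The second set is
treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: uniqueness}]
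Put $\theta_k=\tanh(u_k-v_k)$ and define, for integers $a,b\geq0$,
\begin{align*}
I_k(a,b)&=\int_X\theta_k\,\omega_{u_k}^a\wedge\omega_{v_k}^b\wedge\omega^{n-a-b}
&&(a+b\leq m),\\
D_k(a,b)&=I_k(a,b+1)-I_k(a+1,b)&&(a+b\leq m-1).
\end{align*}
Thus $D_k(a,b)\geq0$ is the number $D$ of Lemma~\ref{lem: CS} for $u_k$, $v_k$ and the mixed
current $T_k=\omega_{u_k}^a\wedge\omega_{v_k}^b\wedge\omega^{n-1-a-b}$.

We first show that, as $k\to\infty$,
\begin{equation}\label{eq: step}
D_k(a,b)\to0\quad\Longrightarrow\quad I_k(a+1,b)-I_k(a,b)\to0 .
\end{equation}
For $l\leq k$ we split
$$
I_k(a+1,b)-I_k(a,b)=\int_X\theta_k\,dd^cu_l\wedge T_k
+\int_X\theta_k\,(\omega_{u_k}-\omega_{u_l})\wedge T_k .
$$
By Lemma~\ref{lem: CS} the first integral is at most $(l\,D_k(a,b))^{1/2}$ in absolute value.
The probability measures $\omega_{u_k}\wedge T_k$ and $\omega_{u_l}\wedge T_k$ agree on
$\{u>-l\}$ by (P4), so they give the same mass to $\{u\leq-l\}$. By Lemma~\ref{lem: tail}
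the second integral is therefore at most $2\vep_l$ in absolute value. Letting $k\to\infty$
and then $l\to\infty$ proves \eqref{eq: step}.

Now we show that $D_k(a,b)\to0$ for all $a,b$, by descending induction on $a+b$. Since
$H_m(u)=H_m(v)$, convergence in total variation gives
$$
\sum_{a+b=m-1}D_k(a,b)=\int_X\theta_k\big(H_m(v_k)-H_m(u_k)\big)\longrightarrow0 .
$$
The terms are non-negative, which settles the case $a+b=m-1$. If $a+b\leq m-2$, we apply
\eqref{eq: step} to $(a,b+1)$ and to $(a+1,b)$ and get
$$
D_k(a,b)=I_k(a+1,b+1)-I_k(a+2,b)+o(1)=D_k(a+1,b)+o(1)\longrightarrow0 .
$$

In particular $D_k(0,0)\to0$. As $\theta_k\to\tanh(u-v)$ almost everywhere,
Lemma~\ref{lem: CS} with $T=\omega^{n-1}$ yields
$$
\int_X\tanh(u-v)\,dd^c\chi\wedge\omega^{n-1}=0
$$
for every smooth $\omega$-$m$-sh function $\chi$, hence for every smooth $\chi$. So
$\tanh(u-v)$ is weakly harmonic on $X$, and thus constant almost everywhere. It follows
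that $u=v+c$ almost everywhere for some real $c$, and therefore everywhere.
\end{proof}

\section{An example}\label{sec: example}

We close by showing that G{\aa}rding's inequality for an arbitrary regularization does not
give Theorem~\ref{thm: mixed} in the limit, even for constant potentials.

\begin{exa}
Let $m=n=2$ and $X=\C^2/(\Z^2+i\Z^2)$, with $\omega=dd^c|z|^2$ (the volume normalization
plays no role here). With $x=\operatorname{Re}z_1$, the functions
$$
u_\pm^j=\frac1j\mp\frac{\cos2\pi jx}{\pi^2j^2}
$$
form two regularizations of $0$, and $H_2(u_\pm^j)=(1\pm\cos2\pi jx)\,\omega^2$. The lower
bound for $H_2(u_+^j,u_-^j)$ given by Lemma~\ref{lem: Garding} is $|\sin2\pi jx|\,\omega^2$.
It converges weakly to $\frac2\pi\omega^2$, whereas the bound in Theorem~\ref{thm: mixed}
is $\omega^2$. Proposition~\ref{prop: correction} serves to remove such oscillations of the
densities.
\end{exa}

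\end{document}
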